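\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{The Price of Universal Truthfulness with\\ Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study single-object auctions in which each bidder privately knows both a signal and a function that maps all bidders' signals to her value. When these functions are submodular over signals, a mechanism that is truthful in expectation obtains a constant fraction of the optimal welfare. I show that this guarantee cannot in general be made \emph{universally} truthful. With two-dimensional signals and valuations that are monotone and additive across bidders, no universally truthful mechanism has a better guarantee than giving the object to one of the $n$ bidders at random. If values depend only on the signals of neighbors in a graph, the optimal ratio is exactly \emph{the fractional chromatic number} of the graph. The loss is governed by the \emph{width} $w$ of the signal space, the largest number of pairwise incomparable signals: the optimal ratio is $\Omega(\min\{n,\sqrt{w/\log w}\})$ and $O(\min\{n,w\})$.

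\medskip
\noindent\textbf{Keywords:} Interdependent values, private valuations, universal truthfulness, multidimensional signals, fractional coloring.

\noindent\textbf{JEL Codes:} C72, D44, D82.
\end{abstract}

\section{Introduction}\label{s1}
The theory of auctions with interdependent values usually takes the bidders' valuation functions to be \emph{public}. In \citet{MW}, for example, a bidder's signal is private, but everyone knows how she turns signals into a value. \citet{EGZ} drop this assumption and let the functions be private too. For valuations that are submodular over signals (SOS), \citet{EFGMM} and \citet{EFMM} show that a constant fraction of the optimal welfare can still be guaranteed. Their mechanisms are \emph{truthful in expectation}: honesty is optimal on average over the auctioneer's coin flips.

In this paper, I ask whether such a guarantee is compatible with \emph{universal truthfulness}, which requires honesty to be optimal for every outcome of the coin flips. The stronger requirement is the relevant one when bidders may learn the random draws before bidding. For public SOS valuations with scalar signals it costs only a constant factor, and the optimal ratio is 3 \citep{Fel}. For private SOS valuations, to my knowledge, the literature leaves the optimal ratio anywhere between 3 and the trivial ratio $n$.

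The first main result (Theorem \ref{t1}) is that, with two-dimensional signals, \emph{the trivial ratio is optimal}. This holds already for valuations that are monotone and additive across bidders. More generally, suppose that a bidder's value depends only on her own signal and those of her neighbors in a graph $G$. Then the optimal ratio is the fractional chromatic number $\chi_f(G)$. On the same domains, truthfulness in expectation permits a constant ratio (Proposition \ref{p6}). The two notions therefore differ by a factor of order $n$, the largest order possible, and the gap involves no restriction on computation.

The reason is as follows. A truthful mechanism must decide whether to make bidder $j$ an offer without looking at her report. Suppose that the other reports show no rival with a positive value. Then $j$ must often receive an offer, since she may be the only bidder who wants the object. But her report may reveal that she and some rival $i$ each hold the signal the other cares about, in which case both would accept. The mechanism cannot tell from the other reports which rival this would be. I construct a distribution of types under which every rival is a possible partner. Under it, a deterministic mechanism can make offers to little more than one bidder on average.

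The construction needs many signals that cannot be ranked against each other. The second main result (Theorem \ref{t2}) shows that this is the only source of an unbounded loss. For \emph{every} finite signal space of width $w$, the optimal ratio lies between $\Omega(\min\{n,\sqrt{w/\log w}\})$ and $O(\min\{n,w\})$. For the upper bound I use \emph{auctions with watch lists}. Along each chain of her signals, a bidder can create only a few competitors without leaving evidence that those competitors can see. She is made to yield to those few.

Related literature is discussed next. Section \ref{s2} sets up the model and Section \ref{s3} explains the method. Section \ref{s4} contains the main results. Section \ref{s5} compares them with truthfulness in expectation, and Section \ref{s6} concludes. Proofs not given in the text are in Appendices \ref{aa} and \ref{ab}.

\subsection{Related Literature}
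The closest paper is \citet{Fel}. For public SOS valuations with scalar signals, she shows that the optimal universally truthful ratio is 3. For public valuations that each depend on at most one rival's signal, she shows that it is the fractional chromatic number of the dependency graph, which is then at most 3. The upper bound in Theorem \ref{t1} is her argument. The lower bound is different: it exploits the privacy of the valuation functions, and it holds for every graph although the valuations are additive. For private functions, she rules out a finite \emph{deterministic} guarantee.

This paper is also closely related to three papers on private valuations. \citet{EGZ} prove a lower bound of $n$ for unrestricted valuations, and upper bounds of $O(\log^2n)$ for SOS valuations and $2(d+1)$ for valuations that depend on at most $d$ rivals. Their lower bound also binds mechanisms that are truthful in expectation, so it cannot separate the two notions. \citet{EFGMM} obtain a constant ratio for SOS valuations, and \citet{EFMM} improve it to 5. I borrow several tools from this line of work: evaluating a bidder's rivals with her own signal removed, the self-bounding property, and the combination of a randomly shifted grid of values with random priorities. The mechanism in Proposition \ref{p6} is the eating mechanism of \citet{EFMM}.

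More broadly, SOS valuations were introduced by \citet{EFFGK}, who give a universally truthful 4-approximation when they are public. With public valuations and binary signals, the two notions of truthfulness support the same allocation probabilities \citep{LMX}. \citet{JM} show that multidimensional signals generically preclude exact efficiency, whereas I study approximate efficiency. \citet{DD} separate the two notions among polynomial-time mechanisms for a variant of multi-unit auctions.

\section{Preliminaries}\label{s2}
\subsection{Notation}
Let $N=\{1,\dots,n\}$ with $n\ge2$. Signals lie in a partially ordered set $S$ with least element $0$. The \emph{width} of $S$ is the largest size of an antichain, that is, a set of pairwise incomparable signals. A finite $S$ of width $w$ is a union of $w$ chains \citep{Dil}. For $s\in S^n$, I write $s^{-l}$ for $s$ with coordinate $l$ replaced by $0$, and $s^{-jl}$ when coordinates $j$ and $l$ are both replaced.

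\subsection{Environment}
One indivisible object is for sale. The \emph{type} of bidder $i$ is a pair $\theta_i=(s_i,v_i)$, consisting of a signal $s_i\in S$ and a nondecreasing function $v_i:S^n\to\mathbb R_+$. Both are private. At the type profile $\theta$, her value is $v_i(s)$, and her utility is her value if she wins minus her payment. The optimal welfare is $W=\max_iv_i(s)$.

\subsection{Valuations}
The \emph{influence} of bidder $l$ on a valuation $v$ at $s$ is
\[
\delta_l(v,s)=1-\frac{v(s^{-l})}{v(s)},
\]
with $\delta_l(v,s)=0$ if $v(s)=0$. I call $v$ \emph{self-bounding} if $\sum_l\delta_l(v,s)\le1$ for every $s$. It is \emph{additive} if $v(s)=\sum_lg_l(s_l)$ for nonnegative nondecreasing functions $g_l$. It is \emph{SOS} if the gain from raising one bidder's signal is nonincreasing in the other bidders' signals. Additive valuations are SOS, and SOS valuations are self-bounding. The lower bounds below use only additive valuations, while the upper bound in Theorem \ref{t2} covers all self-bounding ones.

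\subsection{(Universally) Truthful Mechanisms}
A mechanism maps reported types to allocation probabilities $x_i\ge0$, with $\sum_ix_i\le1$, and expected payments $p_i$. It is \emph{truthful in expectation} if, for all $\theta$, $i$ and $\theta_i'$,
\[
v_i(s)x_i(\theta)-p_i(\theta)\ge v_i(s)x_i(\theta_i',\theta_{-i})-p_i(\theta_i',\theta_{-i}).
\]
It is a \emph{deterministic truthful} mechanism if in addition every $x_i$ takes values in $\{0,1\}$. It is \emph{universally truthful} if it is a lottery, independent of the reports, over deterministic truthful mechanisms. All mechanisms that I construct give truthful bidders nonnegative utility, but the lower bounds do not assume this.

\subsection{Objective Function}
A mechanism has \emph{ratio} $\alpha$ if its expected welfare is at least $W/\alpha$ at every type profile. I study the infimum of this ratio over universally truthful mechanisms on two domains:
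\begin{itemize}
\item $\rho(n,S)$, when all self-bounding valuations are allowed;
\item $\rho(G,S)$, for a graph $G$ on $N$, when $v_i$ is additive and depends only on the signals of $i$ and her neighbors.
\end{itemize}
Giving the object to a uniformly random bidder shows that $\rho(K_n,S)\le\rho(n,S)\le n$, where $K_n$ is the complete graph.

\section{Methodology and Preliminary Analysis}\label{s3}
A universally truthful mechanism is a mixed strategy in a zero-sum game in which the auctioneer picks a deterministic truthful mechanism and an adversary picks a type profile. For the lower bounds I construct one distribution of types that is bad for every deterministic truthful mechanism, as in \citet{Yao}. For the upper bounds I construct lotteries over posted prices. Both rest on the following standard facts.

\begin{proposition}\label{p1}
(i) Fix a deterministic truthful mechanism and $\theta_{-i}$. If bidder $i$ wins with a type whose value is $z$, then she wins with every type whose value is $z'>z$.

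(ii) Let $P_i\in[0,\infty]$ depend only on $\theta_{-i}$, and suppose that at every profile at most one bidder has $v_i(s)>P_i$. Selling to that bidder at the price $P_i$ is a deterministic truthful mechanism.
\end{proposition}
\begin{proof}
For (i), let $x$ and $x'$ be the allocations of the two types. Adding their incentive constraints gives $(z'-z)(x'-x)\ge0$. For (ii), a bidder's report determines only whether she accepts a price that she cannot affect.
\end{proof}

The difficulty lies in the hypothesis of part (ii). Bidder $i$'s price cannot depend on her report, yet her report changes the values of her rivals.

\section{Main Results}\label{s4}
Section \ref{s41} determines the optimal ratio when the signal space is wide. Section \ref{s42} bounds it for every width.

\subsection{Wide Signal Spaces}\label{s41}
I first define a mechanism and a distribution of types. I then state that they are asymptotically optimal against each other, and explain why.

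The fractional chromatic number $\chi_f(G)$ is the least $\chi$ for which some random independent set of $G$ contains each vertex with probability at least $1/\chi$. \emph{The second-price auction on a random independent set} draws such a set for $\chi=\chi_f(G)$. It then runs a second-price auction among the members, using the reported values $v_i(s)$ as bids and breaking ties in a fixed order.

For the distribution, fix an antichain $A\subset S$ of size $w\ge2n$, and put
\[
\Delta=\Big\lfloor\frac{w}{2n}\Big\rfloor,\qquad \eta=\frac{1+4\ln\Delta}{\Delta}.
\]
A \emph{labeled type} of bidder $i$ consists of a signal $s_i\in A$ and a set $\Lambda_{il}\subset A$ for each neighbor $l$. Its valuation is
\[
v_i(s')=2\sum_{l\text{ adjacent to }i}\mathbf 1\{s_l'\ge a\text{ for some }a\in\Lambda_{il}\}.
\]
I say that $i$ \emph{hears} $l$ if $s_l\in\Lambda_{il}$. Because $A$ is an antichain and $0\notin A$, a neighbor whose signal is in $A\cup\{0\}$ adds 2 to $i$'s value if $i$ hears her, and nothing otherwise. A collection of labeled types is \emph{quiet} if none of its bidders hears another.

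Draw every signal uniformly from $A$, and let every $\Lambda_{il}$ be the set of outcomes of $\Delta$ uniform draws from $A$, all independently. \emph{The quiet distribution} $\nu$ is this product distribution conditioned on the profile being quiet.

\begin{theorem}\label{t1}
If $S$ contains an antichain of size $w\ge2n$, then for every graph $G$ on $N$,
\[
\frac{\chi_f(G)}{1+3\eta n^2}\le\rho(G,S)\le\chi_f(G).
\]
For the complete graph, moreover, $\rho(K_n,S)\ge n/(1+6\eta n)$.
\end{theorem}

\begin{corollary}\label{c1}
Let $S=\mathbb R_+^2$ with the coordinatewise order. Then $\rho(G,S)=\chi_f(G)$ for every $G$. In particular, the optimal universally truthful ratio is exactly $n$ for additive, for SOS, and for self-bounding valuations.
\end{corollary}
\begin{proof}
The points $(k,w+1-k)$, $1\le k\le w$, form an antichain, and $\eta\to0$ as $w\to\infty$. Finally, $\chi_f(K_n)=n$.
\end{proof}

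The upper bound in Theorem \ref{t1} is immediate. No member of an independent set affects another member's value, so each faces a price that does not depend on her report. A bidder with value $W$ belongs to the set with probability at least $1/\chi_f(G)$, and the auction is then efficient.

For the lower bound, let the \emph{probe} be the type with signal $0$ and constant valuation 1. Given a deterministic truthful mechanism and a profile $\theta$ of labeled types, define
\[
f_j(\theta_{-j})=\mathbf 1\{j\text{ wins when she reports the probe and the others report }\theta_{-j}\}.
\]
Thus $f_j=1$ means that $j$ has been made an offer. A good ratio requires frequent offers.

\begin{proposition}\label{p2}
If a universally truthful mechanism has ratio $\alpha$, then $\E f_j\ge1/\alpha$ for every $j$. The expectation is over $\theta\sim\nu$ and the mechanism's lottery.
\end{proposition}
\begin{proof}
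Replace $j$'s type in a quiet profile by the probe. Her value is then 1, and every other value is 0.
\end{proof}

On the other hand, neighbors can seldom hold offers together. If $i$ and $j$ hear each other, both have value at least 2. By Proposition \ref{p1}(i), each of them wins if she has an offer. Hence
\begin{equation}\label{conflict}
i\text{ and }j\text{ hear each other}\quad\Longrightarrow\quad f_i(\theta_{-i})\,f_j(\theta_{-j})=0.
\end{equation}
Such profiles have probability zero under $\nu$. However, $f_i$ does not see $\theta_i$ and $f_j$ does not see $\theta_j$, so neither can detect them. The key step transfers \eqref{conflict} to typical profiles.

\begin{proposition}\label{p3}
For every deterministic truthful mechanism and every edge $\{i,j\}$ of $G$,
\[
\E_\nu[f_if_j]\le3\eta\,(\E_\nu f_i+\E_\nu f_j).
\]
\end{proposition}
\begin{proof}
See Appendix \ref{aa}.
\end{proof}

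\begin{proof}[Proof of the lower bounds in Theorem \ref{t1}]
Fix a deterministic truthful mechanism. By linear programming duality, there are weights $y_j\in[0,1]$ that sum to $\chi_f(G)$ and give every independent set weight at most 1. The set $\{j:f_j=1\}$ becomes independent after one endpoint of each of its edges is deleted. Therefore
\[
\sum_jy_j\E_\nu f_j\le1+\sum_{\text{edges }\{i,j\}}\E_\nu[f_if_j]\le1+3\eta n^2.
\]
Averaging over the lottery and applying Proposition \ref{p2} gives $\chi_f(G)/\alpha\le1+3\eta n^2$.

For $G=K_n$, let $X=\sum_jf_j$. Proposition \ref{p3} gives
\[
(\E_\nu X)^2\le\E_\nu X^2\le(1+6\eta n)\,\E_\nu X.
\]
So $\E_\nu X\le1+6\eta n$, and Proposition \ref{p2} gives $n/\alpha\le1+6\eta n$.
\end{proof}

\begin{remark}
The proof uses only the values taken at signals in $A\cup\{0\}$. It therefore applies to two other natural domains. One has \emph{scalar} signals in $\{0,1,\dots,w\}$ and additive valuations that need not be monotone. The other has signals in $\mathbb R_+^w$ and \emph{affine} valuations with nonnegative coefficients, with $A$ the set of unit vectors.
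\end{remark}

\subsection{Signal Spaces of Given Width}\label{s42}
Let $S$ be finite with width $w$, and fix a partition of $S$ into $w$ chains. I first define a class of mechanisms and two members of it. Their mixture gives the upper bound in Theorem \ref{t2}.

An \emph{auction with watch lists} draws a random seed. It assigns each bidder $j$ a price $P_j\in[0,\infty]$ and a list $L_j\subset N\setminus\{j\}$, both depending only on $\theta_{-j}$ and the seed. Bidder $j$ \emph{qualifies} if $v_j(s)>P_j$. Independently of the seed, each bidder is made \emph{active} with probability $\gamma=1/(3w+4)$, independently across bidders. Bidder $j$ wins, and pays $P_j$, if she qualifies, she is active, and nobody in $L_j$ is active.

The lists are \emph{valid} if, whenever two bidders qualify, one is on the list of the other. There is then at most one winner, and the auction is universally truthful by Proposition \ref{p1}(ii).

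Both auctions below use the best rival value with $j$'s signal removed,
\[
h_j=\max_{l\ne j}v_l(s^{-j}).
\]
In both, the \emph{first} pair $(\tau,k)$ of a signal $\tau$ in a chain and a bidder $k$ means the pair with the lowest $\tau$, with ties broken by the index $k$. If no pair has the stated property, that chain adds nobody to the list. Bidder $j$ is always omitted from her own list.

\emph{The gap auction} has price $P_j=8h_j$. Let $u_j\neq j$ be the bidder of lowest index who attains $h_j$. The list $L_j$ consists of
\begin{enumerate}
\item[(a)] $u_j$ and every $l$ with $\delta_l(v_{u_j},s^{-j})>1/2$;
\item[(b)] for each chain, the bidder $k$ in the first pair $(\tau,k)$ with $k\ne j$ and $v_k(\tau,s_{-j})>4h_j$, and every $l$ with $\delta_l(v_k,(\tau,s_{-j}))>1/2$.
\end{enumerate}

\emph{The crowd auction} draws $\xi$ and priorities $\pi_1,\dots,\pi_n$ independently and uniformly from $(0,1)$. Its \emph{grid} is $\{e^{12(z+\xi)}:z\in\mathbb Z\}$.\footnote{On the null event that two priorities coincide, the object is not sold.} If $h_j>0$, let $r_j$ be the largest grid point not above $h_j$. Among the bidders $l\ne j$ with $v_l(s^{-j})\ge r_j$, let $u_j$ have the smallest $\pi_l$. Put
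\[
\varepsilon_j=\pi_{u_j},\qquad R_j=\{l\ne j:\pi_l<\varepsilon_j\}.
\]
Bidder $j$ is \emph{eligible} if $h_j>0$ and
\begin{enumerate}
\item[(E1)] $\pi_j<\varepsilon_j$;
\item[(E2)] $h_j<e^{12}r_j/2$;
\item[(E3)] $v_l(s^{-j})<(1-\varepsilon_j/2)r_j$ for every $l\in R_j$.
\end{enumerate}
An ineligible bidder has $P_j=\infty$ and an empty list. An eligible bidder has $P_j=r_j$, and her list consists of
\begin{enumerate}
\item[(a)] $u_j$ and every $l$ with $\delta_l(v_{u_j},s^{-j})>\pi_l/2$;
\item[(b)] for each chain, the bidder $k$ in the first pair $(\tau,k)$ with $k\in R_j$ and $v_k(\tau,s_{-j})\ge r_j$, and every $l\in R_j$ with $\delta_l(v_k,(\tau,s_{-j}))>\varepsilon_j/2$.
\end{enumerate}

\begin{theorem}\label{t2}
There are absolute constants $c,C>0$ such that, for every $n\ge2$ and every finite signal space $S$ of width $w$,
\[
c\min\Big\{n,\sqrt{w/\ln(2w)}\Big\}\le\rho(K_n,S)\le\rho(n,S)\le\min\{n,Cw\}.
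\]
Thus the universally truthful ratio stays bounded as $n$ grows if and only if the width stays bounded.
\end{theorem}

The two parts of a list have different jobs. Part (a) ensures that two qualifying bidders who do not watch each other face nearly the same price. Part (b) then covers the rivals whom $j$ could push above that price. Along one chain, some rival $k$ gets there first. Any other rival can qualify only if removing her own signal pulls $k$ back down, and few bidders can do so because $v_k$ is self-bounding.

\begin{proposition}\label{p4}
The lists of both auctions are valid.
\end{proposition}

\begin{proposition}\label{p5}
Let $W>0$ and let $t$ be a bidder with value $W$. If $h_t<W/8$, the gap auction has expected welfare at least $\gamma W/e$. If $h_t\ge W/8$, the crowd auction has expected welfare at least $\gamma W/(576e^{13})$.
\end{proposition}

Both propositions are proved in Appendix \ref{ab}.

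\begin{proof}[Proof of Theorem \ref{t2}]
Run each auction with probability $1/2$. By Propositions \ref{p4} and \ref{p5}, this is universally truthful with ratio at most $1152e^{13}(3w+4)$.

For the lower bound, assume $w\ge4$ and $m:=\min\{n,\lfloor\sqrt{w/\ln w}\rfloor\}\ge2$. Otherwise it follows from $\rho(K_n,S)\ge1$. Fix all but $m$ bidders at signal $0$ and valuation $0$, and apply Theorem \ref{t1} to the remaining $m$. Since $w\ge2m$, we have $\Delta=\lfloor w/(2m)\rfloor\ge w/(4m)$. Hence $\eta\le20m\ln w/w\le20/m$, and $\rho(K_n,S)\ge m/121$.
\end{proof}

\section{Comparison with Truthfulness in Expectation}\label{s5}
The width plays no role under the weaker notion of truthfulness. The next proposition is the eating mechanism of \citet{EFMM}, with a cruder constant than theirs. I include a proof to confirm that it applies to every signal space considered here.

\begin{proposition}\label{p6}
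For every $S$ and self-bounding valuations, some mechanism that is truthful in expectation has ratio $4e$.
\end{proposition}
\begin{proof}
For a nonzero vector $z\in\mathbb R_+^n$, let $\lambda(z)$ solve $\sum_l(\ln z_l-\lambda)^+=1$, and put $y_l(z)=(\ln z_l-\lambda(z))^+$. Put $y(0)=0$. The function $\lambda$ is nondecreasing, so $y_i$ is nonincreasing in every $z_l$ with $l\neq i$. Since the $y_l$ sum to one, $y_i$ is nondecreasing in $z_i$.

Let $z=(v_l(s))_l\neq0$, and let $z^i$ have entries $z^i_i=z_i$ and $z^i_l=v_l(s^{-i})$ for $l\ne i$. Allocate to $i$ with probability $y_i(z^i)/4$. This depends on her report only through her value and is nondecreasing in it. The payments of \citet{Mye} therefore make it truthful in expectation. Welfare is at least $\sum_iz_iy_i(z)/4\ge e^{\lambda(z)}/4\ge W/(4e)$.

It remains to check feasibility. Let $T=\{l:y_l(z)>0\}$. For $i$ with $z_i>0$, put $d_i=\min\{1,\lambda(z)-\lambda(z^i)\}$, so that $y_i(z^i)\le y_i(z)+d_i$. For $l\in T$, put $\ell_l=\ln(z_l/z^i_l)\in[0,\infty]$. Since $y_l(z)+d_i\le2$,
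\[
1\ge\sum_{l\in T}\big(y_l(z)+d_i-\ell_l\big)^+\ge1+|T|d_i-\sum_{l\in T}\min\{\ell_l,2\}.
\]
Moreover, $\min\{\ell_l,2\}\le3(1-e^{-\ell_l})\le3\delta_i(v_l,s)$. Summing over $i$ and using the self-bounding property gives $\sum_id_i\le3$. Hence $\sum_iy_i(z^i)\le4$.
\end{proof}

\begin{corollary}
With two-dimensional signals and private monotone additive valuations, the optimal ratio is less than $11$ under truthfulness in expectation and is exactly $n$ under universal truthfulness.
\end{corollary}

\section{Concluding Remarks}\label{s6}
The constant guarantees for private SOS valuations do not survive universal truthfulness once signals are two-dimensional. The best that the auctioneer can then guarantee comes from inviting a random group of bidders who cannot affect one another's values. An unbounded loss requires many incomparable signals, so it does not arise with monotone valuations of scalar signals. I have not determined the exact dependence on the width, which lies between $\sqrt{w/\log w}$ and $w$ for large $n$. I have also made no attempt to optimize the constant $C$, which is very large.

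\begin{thebibliography}{99}
\bibitem[Dilworth(1950)]{Dil} Dilworth, R. P. (1950). A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics}, 51:161--166.
\bibitem[Dobzinski and Dughmi(2013)]{DD} Dobzinski, S. and Dughmi, S. (2013). On the power of randomization in algorithmic mechanism design. \emph{SIAM Journal on Computing}, 42:2287--2304.
\bibitem[Eden et al.(2019)]{EFFGK} Eden, A., Feldman, M., Fiat, A., Goldner, K., and Karlin, A. R. (2019). Combinatorial auctions with interdependent valuations: SOS to the rescue. In \emph{EC}.
\bibitem[Eden et al.(2022)]{EGZ} Eden, A., Goldner, K., and Zheng, S. (2022). Private interdependent valuations. In \emph{SODA}.
\bibitem[Eden et al.(2023)]{EFGMM} Eden, A., Feldman, M., Goldner, K., Mauras, S., and Mohan, D. (2023). Constant approximation for private interdependent valuations. In \emph{FOCS}.
\bibitem[Eden et al.(2024)]{EFMM} Eden, A., Feldman, M., Mauras, S., and Mohan, D. (2024). Private interdependent valuations: New bounds for single-item auctions and matroids. In \emph{EC}.
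\bibitem[Feldman(2026)]{Fel} Feldman, M. (2026). (Almost) tight welfare guarantees for auctions with interdependent values. arXiv:2612.01633.
\bibitem[Jehiel and Moldovanu(2001)]{JM} Jehiel, P. and Moldovanu, B. (2001). Efficient design with interdependent valuations. \emph{Econometrica}, 69:1237--1259.
\bibitem[Loiseau et al.(2026)]{LMX} Loiseau, P., Mauras, S., and Xu, M. (2026). Complexity of auctions with interdependence. arXiv:2603.18668.
\bibitem[Milgrom and Weber(1982)]{MW} Milgrom, P. R. and Weber, R. J. (1982). A theory of auctions and competitive bidding. \emph{Econometrica}, 50:1089--1122.
\bibitem[Myerson(1981)]{Mye} Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73.
\bibitem[Yao(1977)]{Yao} Yao, A. C.-C. (1977). Probabilistic computations: Toward a unified measure of complexity. In \emph{FOCS}.
\end{thebibliography}

\appendix
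\section{Proof for Section \ref{s41}: Proposition \ref{p3}}\label{aa}
Fix the edge $\{i,j\}$, and condition throughout on the types of all other bidders. Then $f_j$ is a function of $\theta_i$, and $f_i$ is a function of $\theta_j$.

Let $F_i\subset A$ be the set of signals of $i$ that none of the other bidders, excluding $j$, would hear. Define $F_j$ likewise. Then
\[
|F_i|,\,|F_j|\ge w-(n-2)\Delta\ge w/2.
\]
Let $\mu_i$ be the law of $\theta_i$ under the product distribution conditioned on $\theta_{-j}$ being quiet. Under $\mu_i$, the signal $s_i$ is uniform on $F_i$. Independently of it, $\Lambda_{ij}$ consists of $\Delta$ uniform draws from $A$. Define $\mu_j$ symmetrically. Under $\nu$, the pair $(\theta_i,\theta_j)$ has law $\mu_i\times\mu_j$ conditioned on neither bidder hearing the other.

\begin{lemma}\label{l1}
Either $\mu_i(f_j=1)\le\eta$ or $\mu_j(f_i=1)\le\eta$.
\end{lemma}
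\begin{proof}
For $a\in F_i$, let $C_a$ be the set of $b\in F_j$ for which some $\theta_i$ in the support of $\mu_i$ has $s_i=a$, $b\in\Lambda_{ij}$ and $f_j=1$. For $b\in F_j$, define $C_b'\subset F_i$ in the same way, with $i$ and $j$ exchanged.

No pair $(a,b)$ satisfies both $b\in C_a$ and $a\in C_b'$. If one did, the two witnessing types would hear each other and give $f_i=f_j=1$, contradicting \eqref{conflict}.

Put $\beta=2\ln\Delta/\Delta$, and define
\[
U=\{a\in F_i:|F_j\setminus C_a|\le\beta|F_j|\},\qquad
V=\{b\in F_j:|F_i\setminus C_b'|\le\beta|F_i|\}.
\]
Every pair in $U\times V$ has $b\notin C_a$ or $a\notin C'_b$. Hence
\[
|U||V|\le\beta|U||F_j|+\beta|V||F_i|.
\]
With $p=|U|/|F_i|$ and $q=|V|/|F_j|$, this reads $pq\le\beta(p+q)$. So $\min\{p,q\}\le2\beta$, and by symmetry I may assume that $p\le2\beta$.

Suppose that $s_i=a\notin U$. If $f_j=1$, then by the definition of $C_a$, all $\Delta$ draws forming $\Lambda_{ij}$ miss $F_j\setminus C_a$. That set has more than $\beta w/2$ elements, so this has probability at most $e^{-\beta\Delta/2}=1/\Delta$. Therefore $\mu_i(f_j=1)\le2\beta+1/\Delta=\eta$.
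\end{proof}

Suppose that $\mu_i(f_j=1)\le\eta$, and fix $\theta_j$. The $\mu_i$-probability that $s_j\notin\Lambda_{ij}$ and $s_i\notin\Lambda_{ji}$ is at least
\[
\Big(1-\frac{\Delta}{w}\Big)\Big(1-\frac{\Delta}{|F_i|}\Big)\ge\frac34\cdot\frac12>\frac13,
\]
because $\Delta/w\le1/(2n)\le1/4$. So the $\nu$-probability of $f_j=1$, given $\theta_j$, is at most $3\eta$. Since $\theta_j$ determines $f_i$, the conditional expectation of $f_if_j$ is at most $3\eta$ times that of $f_i$. In the other case of Lemma \ref{l1}, it is at most $3\eta$ times that of $f_j$. Averaging over the other bidders' types proves the proposition. \qed

\section{Proofs for Section \ref{s42}}\label{ab}
\subsection{Proof of Proposition \ref{p4}}
Suppose that distinct bidders $i$ and $j$ both qualify and that neither is on the other's list. In particular, $u_j\ne i$ and $u_i\ne j$. In each auction I show that $i\in L_j$, a contradiction.

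\emph{The gap auction.} Since $i$ is not in part (a) of $L_j$,
\[
h_i\ge v_{u_j}(s^{-i})\ge v_{u_j}(s^{-ij})\ge h_j/2.
\]
By symmetry, $h_i\le2h_j$. Because $i$ qualifies, $v_i(s)>8h_i\ge4h_j$. So the chain containing $s_j$ has a first pair $(\tau,k)$, and $\tau\le s_j$. Here $k\ne i$, since $k\in L_j$. By monotonicity,
\[
v_k\big((\tau,s_{-j})^{-i}\big)\le v_k(s^{-i})\le h_i\le2h_j<v_k(\tau,s_{-j})/2.
\]
Thus $i$ is in part (b) of $L_j$.

\emph{The crowd auction.} Both bidders are eligible. Since $i$ is not in part (a) of $L_j$, and $\pi_i<\varepsilon_i$ by (E1),
\begin{equation}\label{ref}
v_{u_j}(s^{-i})\ge v_{u_j}(s^{-ij})\ge(1-\pi_i/2)r_j>(1-\varepsilon_i/2)r_j.
\end{equation}
Hence $h_i>r_j/2$, and (E2) for $i$ gives $r_j<e^{12}r_i$. Both are grid points, so $r_j\le r_i$. By symmetry, $r_i=r_j=:r$.

If $\varepsilon_j<\varepsilon_i$, then $u_j\in R_i$, and \eqref{ref} contradicts (E3) for $i$. By symmetry, $\varepsilon_i=\varepsilon_j=:\varepsilon$.

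Now $i\in R_j$ and $v_i(s)>r$. So the chain containing $s_j$ has a first pair $(\tau,k)$ with $\tau\le s_j$. Again $k\ne i$, and therefore $k\in R_i$. By monotonicity and (E3) for $i$,
\[
v_k\big((\tau,s_{-j})^{-i}\big)\le v_k(s^{-i})<(1-\varepsilon/2)r\le(1-\varepsilon/2)v_k(\tau,s_{-j}).
\]
Thus $i$ is in part (b) of $L_j$. \qed

\subsection{Proof of Proposition \ref{p5}}
Given the seed, a qualifying bidder $j$ wins with probability $\gamma(1-\gamma)^{|L_j|}$. Suppose that, conditional on some information about the seed, $j$ qualifies and $\E|L_j|\le3w+3$. By Jensen's inequality, her conditional probability of winning is then at least
\begin{equation}\label{win}
\gamma(1-\gamma)^{3w+3}\ge\gamma/e.
\end{equation}

If $h_t<W/8$, bidder $t$ qualifies in the gap auction. At most one bidder has influence above $1/2$ on a given valuation at a given profile, so $|L_t|\le2+2w$. The first claim follows from \eqref{win}.

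Assume from now on that $h_t\ge W/8$, and consider the crowd auction.

\emph{Step 1: a good grid.} Let $r$ be the largest grid point not above $W$. Then $\ln(W/r)$ is uniform on $[0,12)$. For $k\ge1$ with $2^k\le n$, let $z_k$ be the $2^k$-th highest of the values $v_l(s)$. Call $r$ \emph{good} if
\[
r\le W/8,\qquad W<e^{12}r/2,\qquad |\ln(r/z_k)|>4/2^k\ \text{ whenever }z_k>0.
\]
These conditions exclude a set of values of $\ln(W/r)$ of measure at most $\ln8+\ln2+8<11$. So $r$ is good with probability at least $1/12$. Fix a good $r$.

The second-highest value is at least $h_t\ge r$. Let $k$ be the largest index with $z_k\ge r$, and put $m=2^k$. Since $r$ is good, there is a set $H$ of $m$ bidders with values above $re^{4/m}$. For the same reason, and by the maximality of $k$, the set
\[
B=\{l:v_l(s)\ge re^{-2/m}\}\supset H
\]
has fewer than $2m$ members.

\emph{Step 2: many good pairs.} Call an ordered pair $(j,u)$ of distinct bidders \emph{good} if $v_j(s)>r$ and $v_u(s^{-j})\ge r$. Both bidders then lie in $B$. I claim that there are at least $m^2/4$ good pairs.

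If $m=2$, take $j=t$ and let $u$ attain $h_t$. Suppose that $m\ge4$, and let $u\in H$. If $v_u(s^{-j})<r$, then
\[
\delta_j(v_u,s)>1-e^{-4/m}\ge\frac4{m+4},
\]
using $1-e^{-x}\ge x/(1+x)$. Fewer than $m/4+1$ bidders $j$ can satisfy this, and hence at most $m/4$, since $m/4$ is an integer. So $H$ contains at least $m(m-1-m/4)\ge m^2/2$ good pairs.

\emph{Step 3: a qualifying bidder.} Let $j$ and $u$ have the smallest and second-smallest priorities in $B$, and put $\varepsilon=\pi_u$. The pair $(j,u)$ is uniform among fewer than $4m^2$ ordered pairs, so it is good with probability at least $1/16$. The variable $\varepsilon$ is independent of the pair, with mean $2/(|B|+1)\le2/(m+1)$. By Markov's inequality, $\varepsilon\le4/(m+2)$ with probability at least $1/3$. Both events therefore occur with probability at least $1/48$.

Suppose that they do. Then $r\le h_j\le W<e^{12}r/2$, so $r_j=r$ and (E2) holds. Every $l$ with $v_l(s^{-j})\ge r$ lies in $B$, so $u_j=u$ and $\varepsilon_j=\varepsilon$, and (E1) holds. Every $l\in R_j$ lies outside $B$, so
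\[
v_l(s^{-j})<re^{-2/m}\le\Big(1-\frac2{m+2}\Big)r\le(1-\varepsilon/2)r.
\]
This is (E3). Since $v_j(s)>r$, bidder $j$ qualifies.

\emph{Step 4: her list is short.} Condition further on $j$, $u$, $\pi_j$ and $\varepsilon$. The remaining priorities are independent. They are uniform on $(\varepsilon,1)$ inside $B$ and on $(0,1)$ outside $B$. In both cases $\Pr(\pi_l<x)\le x$ for all $x\ge0$.

Part (a) of $L_j$ consequently has expected size at most
\[
1+\sum_l2\delta_l(v_u,s^{-j})\le3.
\]
For part (b), fix a chain. Consider the bidders other than $j$ whose value reaches $r$ somewhere on it. Order them by the lowest signal at which this happens, and then by index. This order does not depend on the remaining priorities. The first pair $(\tau,k)$ is given by the first member of $R_j$ in the order.

Condition on that member. Earlier bidders are then outside $R_j$, and the priorities of all bidders other than these and $k$ are unaffected. So each $l\ne k$ lies in $R_j$ with probability at most $\varepsilon$. Fewer than $2/\varepsilon$ bidders have influence above $\varepsilon/2$ on $v_k$ at $(\tau,s_{-j})$. The chain therefore adds at most $1+2$ bidders in expectation. Altogether, $\E|L_j|\le3w+3$.

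By \eqref{win} and Steps 1 and 3, with probability at least $\frac1{12}\cdot\frac1{48}\cdot\frac\gamma e$ the object goes to a bidder whose value exceeds $r>e^{-12}W$. Expected welfare is thus at least $\gamma W/(576e^{13})$. \qed

\end{document}
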